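\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\x}{\bm{x}}
\newcommand{\xs}{\bm{x}^{\ast}}
\newcommand{\z}{\bm{z}}
\newcommand{\W}{\bm{W}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\Yt}{\widetilde{\bm{Y}}}
\newcommand{\G}{\bm{G}}
\newcommand{\Pout}{P_{\rm out}}
\newcommand{\iB}{i_{\rm B}}

\begin{document}
\title{Mutual Information in Rank-One Matrix Estimation\\ from a Single Gaussian Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the information that noisy entrywise measurements of $\x\x^T$ carry about a vector $\x$ with independent entries. Krzakala, Xu and Zdeborov\'a reduced this question to the Gaussian channel, showed that the Bethe mutual information is an upper bound, and gave a lower bound that sometimes matches it. We give short proofs of all three results, with the lower bound in the sharp form obtained by later authors. Both bounds follow from one instance of Kahane's convexity inequality, whose proof we include. The convex function $s\log s$ gives the upper bound, and the convex function $-s^\theta$, for small $\theta$, gives the matching lower bound. No concentration estimate, Nishimori identity or restriction of the overlap is used. We also supply a term of order $1/n$ that is missing from the original statement of the upper bound.
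\end{abstract}

\section{Introduction and Main results}

Sparse PCA, community detection in dense graphs and submatrix localization all ask for a rank-one matrix hidden in noise. A model that covers them starts from a vector $\xs\in\mathbb R^n$, with i.i.d.\ entries drawn from a prior $p$, and the matrix
\begin{equation}\label{eq:model}
\W=\frac1{\sqrt n}\,\xs(\xs)^T .
\end{equation}
One observes a symmetric matrix $\Y$. Given $\W$, its entries $Y_{ij}$, $i\le j$, are independent with densities $\Pout(\cdot|W_{ij})$. Neither the prior nor the channel depends on $n$, and $p$ is supported in an interval $[-K,K]$. We write $p$ also for the law of $\xs$, and set
\[
\rho=\E[x^2],\qquad V=\Var(x^2),\qquad x\sim p .
\]

The quantity of interest is the mutual information $I(\xs;\Y)=I(\W;\Y)$. Lesieur \emph{et al.} \cite{LKZ} predicted that $I(\xs;\Y)/n$ tends to the minimum over $m\ge0$ of the \emph{Bethe mutual information}
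\begin{equation}\label{eq:bethe}
\iB(m)=\frac{m^2+\rho^2}{4\Delta}-\psi(m).
\end{equation}
Here $\Delta$ is the noise level of the channel, and
\begin{align*}
\psi(m)&=\E\,\mathcal J\Big(\frac m\Delta,\ \frac{m x^\ast}\Delta+\sqrt{\frac m\Delta}\,z\Big),\\
\mathcal J(A,B)&=\log\int e^{Bx-Ax^2/2}\,p(\dd x),
\end{align*}
with $x^\ast\sim p$ and $z\sim\mathcal N(0,1)$ independent. Krzakala, Xu and Zdeborov\'a \cite{KXZ} proved three theorems in this direction. Our aim is to prove them, and the full prediction, as simply as possible.

\subsection{Main results}

The letter $C$ stands for constants that depend only on $K$ and the channel. The first theorem reduces a smooth channel to a Gaussian one.

\begin{theorem}[Channel universality]\label{th:univ}
Suppose that there are constants $w_0,b>0$ and a function $S$ such that
\begin{equation}\label{eq:smooth}
\Big|\log\frac{\Pout(y|w)}{\Pout(y|0)}-wS(y)\Big|\le b\,w^2
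\end{equation}
for all $y$ and all $|w|\le w_0$. Let $1/\Delta=\E_{\Pout(\cdot|0)}[S^2]>0$ be the Fisher information at $w=0$. Then
\[
I(\W;\Y)=I(\W;\W+\sqrt\Delta\,\bm\xi)+O(\sqrt n),
\]
where $\bm\xi$ is symmetric with i.i.d.\ $\mathcal N(0,1)$ entries for $i\le j$.
\end{theorem}

In \cite{KXZ} the second and third derivatives of $\log\Pout(y|w)$ are assumed bounded, in the sense that the Taylor expansion at $w=0$ holds uniformly in $y$. This implies \eqref{eq:smooth}. The moment condition on $S$ imposed there is not needed.

The next two theorems concern the Gaussian channel $\Y=\W+\sqrt\Delta\,\bm\xi$.

\begin{theorem}[Upper bound]\label{th:up}
For all $n\ge1$ and $m\ge0$,
\[
\frac{I(\xs;\Y)}n\le \iB(m)+\frac{V}{2\Delta n}.
\]
\end{theorem}

The last term vanishes for priors on $\{-1,1\}$. It is absent from the statement in \cite{KXZ}, but Section~\ref{sec:ex} shows that the inequality is false without it. That section also checks that Theorem~\ref{th:up} implies the finite-$n$ free energy bound actually proved in \cite{KXZ}.

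\begin{theorem}[Lower bound]\label{th:low}
For all $n\ge2$,
\[
\frac{I(\xs;\Y)}n\ge\inf_{m\ge0}\iB(m)-C\sqrt{\frac{\log n}n}.
\]
\end{theorem}

The lower bound of \cite{KXZ} reads $\liminf I(\xs;\Y)/n\ge\min_m i_{\rm L}(m)$, where $\hat m$ minimizes $\iB$ and
\[
i_{\rm L}(m)=\frac{2m^2-\hat m^2+\rho^2}{4\Delta}
-\E\,\mathcal J\Big(\frac{\hat m}\Delta,\frac{mx^\ast}\Delta+\sqrt{\frac{\hat m}\Delta}\,z\Big).
\]
Since $\min i_{\rm L}\le i_{\rm L}(\hat m)=\min\iB$, it follows from Theorem~\ref{th:low}, without the assumption that $i_{\rm L}$ has finitely many critical points. Together, the three theorems give $I(\xs;\Y)/n\to\inf\iB$ for every channel as in Theorem~\ref{th:univ}.

\subsection{Relation to previous works}

The limit is known, and our contribution is the proof. Special cases were settled in \cite{KM,DM,DAM}. The bounds of \cite{KXZ} use Guerra's interpolation \cite{Guerra} in the manner of Korada and Macris \cite{KM}. The sharp lower bound was then proved by spatial coupling \cite{BDMKLZ}, by the cavity method \cite{LM}, by adaptive interpolation \cite{BM} and by Hamilton--Jacobi equations \cite{Mourrat}. Finer corrections are studied in \cite{EKJ}.

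The simplest proof we know, and the closest to ours, is that of El Alaoui and Krzakala \cite{EK}. It uses one interpolation and the Nishimori identities for the upper bound. For the lower bound it uses a second interpolation at a restricted overlap, a concentration estimate in the noise, another in the signal, and a third interpolation, between priors, to handle negative overlaps. We take two ideas from \cite{EK}: the signal term is linearized along a grid of overlaps $m$, and the grid point $m$ is compared with a denoising problem of strength $|m|$.

The difference is that we compare partition functions in the convex order, and not only through their expected logarithms. The tool is Kahane's inequality from the theory of multiplicative chaos \cite{Kahane}; see also \cite{BP}. Its proof is itself a Gaussian interpolation, but one that contains no signal and is carried out once. The upper bound then takes a few lines. For the lower bound we work with a fractional moment, so that $(s+s')^\theta\le s^\theta+s'^\theta$ replaces both concentration estimates, and H\"older's inequality replaces the interpolation between priors.

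These tools have precedents. Adding a scalar Gaussian to a field is a standard way to apply Kahane's inequality. Fractional moments are a familiar device for disordered systems \cite{DGLT}, and Talagrand \cite{Talagrand} studied the real moments of the Sherrington--Kirkpatrick partition function by interpolation. A related comparison of Gaussian channels is the entropic Kneser--Poulsen theorem of Aishwarya and Li \cite{AL}. We have not found the present combination in the literature.

For universality we use Lindeberg's replacement scheme, as do \cite{KMo,DAM,KXZ}. We apply it directly to the mutual information, through the classical expansion for weak inputs \cite{PvdM}. This avoids the random matrix estimate of \cite{KXZ}. Much more general universality results are given by Zou and Reeves \cite{ZR}.

\section{Application to sparse Rademacher variables}\label{sec:ex}

Let $x$ equal $0$ with probability $1-\rho$, and each of $\pm1$ with probability $\rho/2$. Then $V=\rho(1-\rho)$ and
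\[
\mathcal J(A,B)=\log\big(1-\rho+\rho\,e^{-A/2}\cosh B\big).
\]
The two bounds plotted in \cite{KXZ} separate when $\rho$ and $\Delta$ are small. By Theorem~\ref{th:low}, the upper one is the true limit for all parameters.

This example also shows that the last term of Theorem~\ref{th:up} is needed. Fix $n$ and let $\Delta\to\infty$. The expansion of a Gaussian channel at low signal-to-noise ratio \cite{GSV} gives
\[
\Delta\, I(\xs;\Y)\to\frac12\sum_{i\le j}\Var(W_{ij})=\frac{(n-1)\rho^2+2V}{4}.
\]
Since $\iB(0)=\rho^2/(4\Delta)$, we get
\[
\Delta\,\big[I(\xs;\Y)-n\,\iB(0)\big]\to\frac{\rho(2-3\rho)}4 .
\]
So for every $n$, the inequality $I/n\le\iB(0)$ fails when $0<\rho<2/3$ and $\Delta$ is large. Letting $\rho\to0$ shows that the constant $1/2$ in Theorem~\ref{th:up} cannot be lowered.

The discrepancy comes from the diagonal. Let $-nf$ be the Kullback--Leibler divergence of $\Y$ from $\sqrt\Delta\,\bm\xi$, so that $f$ is the free energy of \cite{KXZ}. For any prior,
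\[
\frac{I(\xs;\Y)}n=f+\frac{\rho^2}{4\Delta}+\frac{2V+\rho^2}{4\Delta n},
\]
and the last term is dropped in \cite{KXZ}. The interpolation there proves $f\le\iB(m)-\rho^2/(4\Delta)$ for all $n$. By the identity above, Theorem~\ref{th:up} implies this bound.

\section{Channel universality}

A weak input sees a channel only through its Fisher information.

\begin{lemma}\label{lem:weak}
Assume \eqref{eq:smooth}. If $W$ is a random variable with $|W|\le\epsilon\le w_0/4$, and $Y\sim\Pout(\cdot|W)$, then
\[
\Big|I(W;Y)-\frac{\Var(W)}{2\Delta}\Big|\le C\epsilon^3 .
\]
\end{lemma}

\begin{proof}
Let $\E_0$ and $\|\cdot\|_3$ refer to $\Pout(\cdot|0)$, and put $\ell_w=\Pout(\cdot|w)/\Pout(\cdot|0)$. From $\E_0\ell_{\pm w_0}=1$ and \eqref{eq:smooth} we get $\E_0e^{\pm w_0S}\le e^{bw_0^2}$. For $|w|\le\epsilon$, the inequality
\begin{equation}\label{eq:exp}
|e^r-1-r|\le r^2e^{|r|},
\end{equation}
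applied to $r=\log\ell_w$, gives
\[
|\ell_w-1-wS|\le C\epsilon^2(1+S^2)\,e^{w_0|S|/4}.
\]
Hence $\|\ell_w-1-wS\|_3\le C\epsilon^2$. By averaging, the same holds with $\bar\ell=\E_W\ell_W$ and $\E W$ in place of $\ell_w$ and $w$. For $s\ge0$ we have
\[
\big|s\log s-(s-1)-\tfrac12(s-1)^2\big|\le|s-1|^3 .
\]
As $\E_0\ell_w=\E_0\bar\ell=1$, it follows that
\begin{align*}
\E_0[\ell_w\log\ell_w]&=w^2/(2\Delta)+O(\epsilon^3),\\
\E_0[\bar\ell\log\bar\ell]&=(\E W)^2/(2\Delta)+O(\epsilon^3).
\end{align*}
Finally, $I(W;Y)=\E_W\E_0[\ell_W\log\ell_W]-\E_0[\bar\ell\log\bar\ell]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:univ}]
The Gaussian channel of variance $\Delta$ satisfies \eqref{eq:smooth} with $S(y)=y/\Delta$, and has Fisher information $1/\Delta$. Replace $\Pout$ by this channel one entry at a time. When the entry $e=(i,j)$ is replaced, let $\Y'$ denote all the other observations. By the chain rule, the mutual information is
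\[
I(\W;\Y')+I(W_e;Y_e\,|\,\Y').
\]
The first term does not involve the channel at $e$. For large $n$, Lemma~\ref{lem:weak} applies conditionally on $\Y'$ with $\epsilon=K^2/\sqrt n$. It shows that, for either channel, the second term is
\[
\frac{\E\Var(W_e\,|\,\Y')}{2\Delta}+O(n^{-3/2}).
\]
Each of the $n(n+1)/2$ replacements therefore costs $O(n^{-3/2})$.
\end{proof}

\section{Proving the upper bound}

\subsection{Mutual information and free energy}

We first dispose of the diagonal. Put $U(\x)=\x\x^T/\sqrt{2n\Delta}$, and consider the observations
\[
\Yt=U(\xs)+\G,\qquad T_i=U(\xs)_{ii}+g_i\quad(i\le n),
\]
where all $n^2$ entries of $\G$ and the $g_i$ are independent standard Gaussians. Each product $x_i^\ast x_j^\ast$, $i\le j$, is observed exactly twice. The sums of the two copies form a sufficient statistic, which is $\Y$ up to scale. Thus $I(\xs;\Y)=I(\xs;\Yt,\bm T)$. The capacity bound for Gaussian channels gives $I(\xs;\bm T)\le\frac12\sum_i\Var(U(\xs)_{ii})=V/(4\Delta)$. Since $\Yt$ and $\bm T$ are independent given $\xs$,
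\begin{equation}\label{eq:diag}
0\le I(\xs;\Y)-I(\xs;\Yt)\le\frac V{4\Delta}.
\end{equation}

For a finite nonzero measure $\mu$ on $[-K,K]^n$, define the partition function
\[
Z(\mu)=\int e^{\ip{U(\x)}{\G}-\|U(\x)\|^2/2}\,\mu(\dd\x),
\]
with the Frobenius inner product. As a function of $\G$, $Z(p)$ is the density of the law of $\Yt$ with respect to that of $\G$. Evaluated at $\Yt$, this density equals $Z(\mu^\ast)$, where
\[
\mu^\ast(\dd\x)=e^{\ip{\x}{\xs}^2/(2n\Delta)}\,p(\dd\x).
\]
So the Kullback--Leibler divergence $D$ of $\Yt$ from $\G$, which is $-n$ times the free energy of this model, has two expressions:
\begin{equation}\label{eq:D}
D=\E\big[Z(p)\log Z(p)\big]=\E\log Z(\mu^\ast).
\end{equation}
The first will give the upper bound and the second the lower bound. We have $I(\xs;\Yt)=\frac12\E\|U(\xs)\|^2-D$ and $\frac12\E\|U(\xs)\|^2=(n\rho^2+V)/(4\Delta)$. With \eqref{eq:diag}, this yields
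\begin{equation}\label{eq:ID}
\frac{n\rho^2}{4\Delta}-D\le I(\xs;\Y)\le\frac{n\rho^2}{4\Delta}-D+\frac V{2\Delta}.
\end{equation}

\subsection{Denoising}

For $m\ge0$ put $a=\sqrt{m/\Delta}$, and let $\z$ be a standard Gaussian vector in $\mathbb R^n$. The counterpart of $Z(\mu)$ for the observation $a\xs+\z$ is
\[
Z_m(\mu)=\int e^{a\ip{\x}{\z}-a^2\|\x\|^2/2}\,\mu(\dd\x).
\]
For the prior it factorizes: $Z_m(p)=\prod_iL_m(z_i)$, where $L_m(y)=e^{\mathcal J(a^2,ay)}$. The function $L_m$ is the density of $z+ax^\ast$ with respect to $\mathcal N(0,1)$, that is,
\begin{equation}\label{eq:tilt}
\E\,\varphi(z+ax^\ast)=\E[L_m(z)\varphi(z)].
\end{equation}
In particular $\E L_m(z)=1$ and
\begin{equation}\label{eq:psi}
\psi(m)=\E\log L_m(z+ax^\ast)=\E[L_m(z)\log L_m(z)].
\end{equation}

\subsection{The comparison}

Below, $\Phi$ is a convex function on $(0,\infty)$ such that $\Phi$, $\Phi'$ and $\Phi''$ are continuous and bounded by a polynomial in $s$ and $1/s$. The functions $s\log s$ and $-s^\theta$, $0<\theta<1$, qualify.

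\begin{lemma}[Kahane \cite{Kahane}]\label{lem:kahane}
Let $u,v$ be bounded measurable maps from $[-K,K]^n$ to Euclidean spaces, with
\[
k(\x,\x'):=\ip{u(\x)}{u(\x')}-\ip{v(\x)}{v(\x')}\ge0
\]
for all $\x,\x'$. Let $g,g'$ be standard Gaussian vectors in these spaces. Then
\[
\E\,\Phi\Big(\int e^{\ip vg'-\frac{\|v\|^2}2}\dd\mu\Big)
\le
\E\,\Phi\Big(\int e^{\ip ug-\frac{\|u\|^2}2}\dd\mu\Big),
\]
where $\ip vg'$ denotes the inner product of $v$ and $g'$.
\end{lemma}

\begin{proof}
Take $g,g'$ independent. For $t\in[0,1]$ let
\[
h_t=\sqrt t\,\ip ug-\frac t2\|u\|^2+\sqrt{1-t}\,\ip v{g'}-\frac{1-t}2\|v\|^2,
\]
let $\mu_t=e^{h_t}\mu$, and let $M_t$ be the total mass of $\mu_t$. Since $|h_t|$ is at most a constant times $1+\|g\|+\|g'\|$, the function $\E\Phi(M_t)$ is continuous on $[0,1]$, and on $(0,1)$ we may differentiate under the integrals and integrate by parts. We have
\[
\frac{\dd}{\dd t}\E\Phi(M_t)=\int\E\big[\Phi'(M_t)\,e^{h_t(\x)}\,\partial_th_t(\x)\big]\,\mu(\dd\x),
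\]
\[
2\,\partial_th_t=\Big(\frac{\ip ug}{\sqrt t}-\|u\|^2\Big)-\Big(\frac{\ip v{g'}}{\sqrt{1-t}}-\|v\|^2\Big).
\]
Apply $\E[\ip{u(\x)}gF]=\E\ip{u(\x)}{\nabla_gF}$ to $F=\Phi'(M_t)e^{h_t(\x)}$. Its gradient is
\[
\sqrt t\,e^{h_t(\x)}\Big[\Phi'(M_t)\,u(\x)+\Phi''(M_t)\int u\,\dd\mu_t\Big].
\]
The first term cancels $-\|u(\x)\|^2$. The same happens for $v$ and $g'$, and what remains is
\[
\frac{\dd}{\dd t}\E\Phi(M_t)=\frac12\,\E\Big[\Phi''(M_t)\iint k\,\dd\mu_t\,\dd\mu_t\Big]\ge0.\qedhere
\]
\end{proof}

The following case of Lemma~\ref{lem:kahane} is the only link we need between the matrix problem and denoising.

\begin{lemma}\label{lem:comp}
Let $m\ge0$, $\sigma^2=nm^2/(2\Delta)$ and $\Lambda_m=e^{\sigma g_0-\sigma^2/2}$, where $g_0\sim\mathcal N(0,1)$ is independent of everything else. Then, for every $\mu$ and $\Phi$ as above,
\begin{equation}\label{eq:comp}
\E\,\Phi\big(Z_m(\mu)\big)\le\E\,\Phi\big(\Lambda_mZ(\mu)\big).
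\end{equation}
\end{lemma}

\begin{proof}
Take $u(\x)=(U(\x),\sigma)$ and $v(\x)=\sqrt{m/\Delta}\,\x$. Then
\begin{align*}
k(\x,\x')&=\frac{\ip\x{\x'}^2}{2n\Delta}+\frac{nm^2}{2\Delta}-\frac m\Delta\ip\x{\x'}\\
&=\frac{(\ip\x{\x'}-nm)^2}{2n\Delta}\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{The proof}

Apply \eqref{eq:comp} with $\mu=p$ and $\Phi(s)=s\log s$. For products of independent positive variables of mean one, $\E\Phi$ is additive. The left side is therefore $n\psi(m)$, by \eqref{eq:psi}. The right side is $D+\sigma^2/2$, by \eqref{eq:D} and $\E\Phi(\Lambda_m)=\sigma^2/2$. Hence
\[
D\ge n\psi(m)-\frac{nm^2}{4\Delta},
\]
and \eqref{eq:ID} gives Theorem~\ref{th:up}.\hfill$\square$

\section{Proving the lower bound}

We now need an upper bound on $D$. Fix $\theta\in(0,1)$. By \eqref{eq:D} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
e^{\theta D}\le\E\,Z(\mu^\ast)^\theta .
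\end{equation}

\subsection{Linearizing the signal}

Let $\mathcal M=\{jK^2/n:\ j\in\mathbb Z,\ |j|\le n\}$. For every $\x\in[-K,K]^n$ there is an $m\in\mathcal M$ with $|\ip\x\xs-nm|\le K^2$. For this $m$, expanding the square gives
\[
\frac{\ip\x\xs^2}{2n\Delta}\le\frac m\Delta\ip\x\xs-\frac{nm^2}{2\Delta}+c,
\qquad c=\frac{K^4}{2\Delta}.
\]
In terms of the product measures $\nu_m(\dd\x)=e^{m\ip\x\xs/\Delta}p(\dd\x)$, this implies
\[
\mu^\ast\le e^c\sum_{m\in\mathcal M}e^{-nm^2/(2\Delta)}\,\nu_m .
\]
Since $Z(\mu)$ is linear and increasing in $\mu$, and $s^\theta$ is subadditive,
\begin{equation}\label{eq:split}
\E Z(\mu^\ast)^\theta\le e^{\theta c}\sum_{m\in\mathcal M}e^{-\theta nm^2/(2\Delta)}\,\E Z(\nu_m)^\theta .
\end{equation}

\subsection{The comparison again}

Fix $m\in\mathcal M$, and write $L=L_{|m|}$ and $a=\sqrt{|m|/\Delta}$. Conditionally on $\xs$, apply \eqref{eq:comp} with parameter $|m|$, $\mu=\nu_m$ and $\Phi(s)=-s^\theta$. Then average over $\xs$. Since $\E\Lambda_{|m|}^\theta=e^{-\theta(1-\theta)nm^2/(4\Delta)}$, we obtain
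\begin{equation}\label{eq:again}
\E Z(\nu_m)^\theta\le e^{\theta(1-\theta)nm^2/(4\Delta)}\,\E Z_{|m|}(\nu_m)^\theta .
\end{equation}
The last partition function is a product of i.i.d.\ factors,
\[
Z_{|m|}(\nu_m)=\prod_{i=1}^nL(z_i\pm ax_i^\ast),
\]
where $\pm$ is the sign of $m$. By the symmetry of $z$, \eqref{eq:tilt} and H\"older's inequality,
\[
\E L(z\pm ax^\ast)^\theta=\E\big[L(z)L(\pm z)^\theta\big]\le\E L(z)^{1+\theta}.
\]
Inserting this and \eqref{eq:again} into \eqref{eq:split} gives
\begin{equation}\label{eq:moment}
\E Z(\mu^\ast)^\theta\le(2n+1)\,e^{\theta c}\max_{0\le m\le K^2}A_\theta(m)^n,
\end{equation}
where
\[
A_\theta(m)=e^{-\theta(1+\theta)m^2/(4\Delta)}\,\E L_m(z)^{1+\theta}.
\]

\subsection{Sending $\theta$ to zero}

For $0\le m\le K^2$, let $R=\log L_m(z+\sqrt{m/\Delta}\,x^\ast)$. Then $\E R=\psi(m)$, and $|R|\le C(1+|z|)$ because the prior is bounded. By \eqref{eq:tilt} and \eqref{eq:exp},
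\[
\E L_m(z)^{1+\theta}=\E e^{\theta R}\le1+\theta\psi(m)+C\theta^2,
\]
and so $\log A_\theta(m)\le\theta\,[\psi(m)-m^2/(4\Delta)]+C\theta^2$. Now \eqref{eq:jensen} and \eqref{eq:moment} give
\[
\frac Dn\le\sup_{m\ge0}\Big[\psi(m)-\frac{m^2}{4\Delta}\Big]+C\theta+\frac{\log(2n+1)}{n\theta}+\frac cn .
\]
Choose $\theta=\sqrt{(\log n)/n}$. The left inequality in \eqref{eq:ID} then yields Theorem~\ref{th:low}.\hfill$\square$

\smallskip
\emph{Remark.} The bound \eqref{eq:moment} is tight up to its prefactor for every $\theta\in(0,1)$. Indeed, its left side equals $\E Z(p)^{1+\theta}$, and \eqref{eq:comp} with $\Phi(s)=s^{1+\theta}$ shows that this moment is at least $A_\theta(m)^n$ for all $m\ge0$. The proof is thus a replica computation with $1+\theta$ replicas, in which every step is a valid inequality at finite $n$.

\end{document}
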